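\documentclass[12pt]{amsart}
\usepackage{a4}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\ab}[1]{{\mathbf{#1}}}
\newcommand{\ob}[1]{{\mathbb{#1}}}
\newcommand{\vb}[1]{\mathbf{#1}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\epsi}{\varepsilon}

\title{Counting sequences of commutator operations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{06B10 (06A07, 08A40)}
\keywords{finite lattices, higher commutators, splitting pairs}

\begin{document}

\begin{abstract}
Aichinger and Mudrinski proved that a finite modular lattice carries at
most countably many sequences of operations obeying the laws of higher
commutators, and that it carries infinitely many exactly if it is covered
by two overlapping proper intervals. We give a short, self-contained proof.
It needs no decomposition of the lattice, and it applies to all finite
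lattices, modular or not.
\end{abstract}

\maketitle

\section{Introduction}

The shape of the congruence lattice of a Mal'cev algebra restricts its
commutators. A group whose normal subgroups form a diamond, for instance,
must be abelian. There are similar restrictions on the higher commutators
$[\alpha_1,\ldots,\alpha_n]$ of A.\ Bulatov \cite{Bu}. These depend only on
the polynomial functions of the algebra, and so they help to tell
polynomially inequivalent algebras apart.

In an algebra with a Mal'cev term, the operations
$f_n(\alpha_1,\ldots,\alpha_n) := [\alpha_1,\ldots,\alpha_n]$ on the
congruence lattice obey the following laws for $1 \le k \le n$
\cite{Bu, AM10}. We keep their customary labels.
\begin{itemize}
  \item (HC1) $f_n(\alpha_1,\ldots,\alpha_n) \le \alpha_k$.
  \item (HC2) $f_n$ preserves the order.
  \item (HC3) $f_{n+1}(\alpha_1,\ldots,\alpha_{n+1}) \le
               f_n(\alpha_2,\ldots,\alpha_{n+1})$.
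  \item (HC4) $f_n$ is invariant under permutations of its arguments.
  \item (HC7) $f_n$ preserves arbitrary joins in each argument.
  \item (HC8) $f_k(\alpha_1,\ldots,\alpha_{k-1},
               f_{n-k+1}(\alpha_k,\ldots,\alpha_n)) \le
               f_n(\alpha_1,\ldots,\alpha_n)$.
\end{itemize}
On any finite lattice $\ob{L}$, a sequence $(f_n)_{n \in \N}$ of operations
$f_n : \ob{L}^n \to \ob{L}$ with these six properties is called
\emph{admissible}. Here $\N = \{1,2,\ldots\}$, and we write
$\N_0 = \N \cup \{0\}$. This note is concerned with the question:
\begin{quote}
  What is the cardinality of the set of admissible sequences on a finite
  lattice?
\end{quote}

For modular lattices, the answer is due to E.\ Aichinger and N.\ Mudrinski
\cite[Theorem~2.1]{AM13}. The splitting conditions that they used reappear
in work on supernilpotency \cite{Ai} and on congruence preserving expansions
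\cite{AH}, and the largest sequence on a given lattice is described in
\cite{Mu}. Most of the proof in \cite{AM13} is spent on the case in which the
number of sequences is finite. There, modularity, a theorem of Birkhoff and
an induction on the height are used to write the lattice as the product of a
lattice that does not split and of two element lattices. The sequences are
then decomposed along this product, and the two kinds of factors are treated
separately \cite[Lemmas~3.1 and~4.1--4.3]{AM13}.

We replace these four lemmas with a single application of (HC7), which
expresses all operations of large arity in terms of $f_2$. It refines the
argument of \cite[Lemma~4.3]{AM13}, where one argument of $f_n(1,\ldots,1)$
is reserved for each atom $\epsi$ and is expanded as the join of the elements
$\beta \not\ge \epsi$. Our changes are to admit $\epsi$ itself as a joinand
and to reserve \emph{two} arguments for it. Modularity then plays no role.

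The other two parts of the proof stay close to \cite{AM13}. From that paper
we take the encoding of tuples by multiplicities, and also the infinite
family of examples, in which we no longer treat the unary operation
separately. Instead of quoting Dickson's Lemma \cite{Di}, we count directly,
using the covering by hyperplanes that is familiar from inductive proofs of
that lemma.

\section{The number of admissible sequences}

Following \cite{AM13}, we say that a finite lattice $\ob{L}$ \emph{splits} if
it has elements $\delta < 1$ and $\epsi > 0$ such that every
$\alpha \in \ob{L}$ satisfies $\alpha \le \delta$ or $\alpha \ge \epsi$. If in
addition $\epsi \le \delta$, then $(\delta,\epsi)$ is a \emph{strong splitting
pair}, and $\ob{L}$ \emph{splits strongly}.

\begin{thm} \label{thm:main}
  Let $\ob{L}$ be a finite lattice. The set of admissible sequences on
  $\ob{L}$ is countably infinite if $\ob{L}$ splits strongly, and it is finite
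  otherwise.
\end{thm}

Finiteness will come from the following formula, in which the empty join
is~$0$.

\begin{thm} \label{thm:formula}
  Let $(f_n)_{n \in \N}$ be an admissible sequence on a finite lattice
  $\ob{L}$ that does not split strongly. Then for all $n \ge 3|\ob{L}|$ and
  $\alpha_1,\ldots,\alpha_n \in \ob{L}$,
  \begin{equation} \label{eq:formula}
    f_n(\alpha_1,\ldots,\alpha_n) =
    \bigvee \{ \epsi \text{ an atom} \mid
       f_2(\epsi,\epsi) = \epsi \le \alpha_1 \wedge \cdots \wedge \alpha_n \}.
  \end{equation}
\end{thm}

Both theorems are proved in Section~\ref{sec:seq}.

\section{Preliminaries on lattices and antitone maps}

\begin{lem} \label{lem:join}
  Let $\epsi$ be an atom of a finite lattice $\ob{L}$ that does not split
  strongly, and let $B(\epsi) := \{ \beta \in \ob{L} \mid
  \beta \not\ge \epsi \text{ or } \beta = \epsi \}$. Then
  $\bigvee B(\epsi) = 1$.
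\end{lem}
\emph{Proof:}
Let $\delta := \bigvee B(\epsi)$. Then $\epsi \le \delta$, and every
$\alpha \not\ge \epsi$ satisfies $\alpha \le \delta$. So $\delta < 1$ would
make $(\delta,\epsi)$ a strong splitting pair. \qed

\medskip
We order $\N_0^r$ componentwise. A map $g : \N_0^r \to \ob{L}$ is
\emph{antitone} if $\vb{a} \le \vb{b}$ implies $g(\vb{a}) \ge g(\vb{b})$.

\begin{lem} \label{lem:count}
  For every finite lattice $\ob{L}$ and every $r \in \N_0$, there are at most
  countably many antitone maps $g : \N_0^r \to \ob{L}$.
\end{lem}
\emph{Proof:}
We use induction on $r$. For $r = 0$, there are $|\ob{L}|$ maps. Let
$r \ge 1$. Given $g$, choose $\vb{p}$ such that $g(\vb{p})$ is minimal in the
range of $g$. Then $g(\vb{a}) = g(\vb{p})$ for all $\vb{a} \ge \vb{p}$. Every
other point lies in one of the finitely many hyperplanes
$\{ \vb{a} \mid a_i = c \}$ with $1 \le i \le r$ and $0 \le c < p_i$, and each
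of these is a copy of $\N_0^{r-1}$. Hence $g$ is determined by $\vb{p}$,
$g(\vb{p})$ and a finite list of antitone maps $\N_0^{r-1} \to \ob{L}$. By the
induction hypothesis, there are only countably many such data. \qed

\section{Admissible sequences} \label{sec:seq}

We begin with the operations of large arity.

\medskip
\emph{Proof of Theorem~\ref{thm:formula}:}
For ``$\ge$'', let $\epsi$ belong to the set in \eqref{eq:formula}. If
$f_j(\epsi,\ldots,\epsi) = \epsi$, then (HC8) and (HC1) give
\[
  \epsi = f_2(\epsi, f_j(\epsi,\ldots,\epsi))
  \le f_{j+1}(\epsi,\ldots,\epsi) \le \epsi .
\]
Starting from $j = 2$, we get $f_n(\epsi,\ldots,\epsi) = \epsi$, and so
$\epsi \le f_n(\alpha_1,\ldots,\alpha_n)$ by (HC2).

For ``$\le$'', let $\epsi_1,\ldots,\epsi_m$ be the atoms of $\ob{L}$, and let
$k := n - 2m$. Since $k \ge |\ob{L}|$, (HC4) allows us to assume
$\{\alpha_1,\ldots,\alpha_k\} = \{\alpha_1,\ldots,\alpha_n\}$. By (HC2),
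Lemma~\ref{lem:join} and (HC7),
\begin{align*}
  f_n(\alpha_1,\ldots,\alpha_n)
    &\le f_n(\alpha_1,\ldots,\alpha_k,1,\ldots,1) \\
    &= \bigvee f_n(\alpha_1,\ldots,\alpha_k,
                   \beta_1,\gamma_1,\ldots,\beta_m,\gamma_m),
\end{align*}
where the join runs over all choices of $\beta_i, \gamma_i \in B(\epsi_i)$ for
$i = 1,\ldots,m$. Let $\tau$ be a nonzero joinand, and take an atom
$\epsi_i \le \tau$. By (HC1), $\epsi_i$ lies below every argument of this
joinand. Hence $\epsi_i \le \alpha_1 \wedge \cdots \wedge \alpha_n$, and the
definition of $B(\epsi_i)$ forces $\beta_i = \gamma_i = \epsi_i$. Deleting all
other arguments by (HC3) and (HC4), we obtain
\[
  \epsi_i \le \tau \le f_2(\epsi_i,\epsi_i) \le \epsi_i .
\]
Thus $\tau = \epsi_i = f_2(\epsi_i,\epsi_i)$, and $\tau$ belongs to the set in
\eqref{eq:formula}. \qed

\medskip
\emph{Proof of Theorem~\ref{thm:main}:}
Let $\lambda_1,\ldots,\lambda_r$ be the elements of $\ob{L}$. For an
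admissible sequence $(f_n)_{n \in \N}$, define $g : \N_0^r \to \ob{L}$ by
$g(\vb{0}) := 1$ and
\[
  g(\vb{a}) := f_{a_1 + \cdots + a_r}
     (\underbrace{\lambda_1,\ldots,\lambda_1}_{a_1}, \ldots,
      \underbrace{\lambda_r,\ldots,\lambda_r}_{a_r})
  \quad \text{for } \vb{a} \ne \vb{0}.
\]
This map is antitone by (HC3) and (HC4), and it determines the sequence by
(HC4). By Lemma~\ref{lem:count}, there are at most countably many admissible
sequences.

If $\ob{L}$ does not split strongly, then by Theorem~\ref{thm:formula}, an
admissible sequence is determined by $f_1,\ldots,f_{3|\ob{L}|}$. This leaves
only finitely many possibilities.

Finally, let $(\delta,\epsi)$ be a strong splitting pair. For $t \in \N$, we
set
\[
  h^{(t)}_n(\alpha_1,\ldots,\alpha_n) :=
  \begin{cases}
    \epsi & \text{if } n \le t \text{ and } \alpha_i \not\le \delta
            \text{ for all } i, \\
    0     & \text{otherwise.}
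  \end{cases}
\]
The sequence $(h^{(t)}_n)_{n \in \N}$ satisfies (HC1) because
$\alpha_i \not\le \delta$ implies $\alpha_i \ge \epsi$. The condition for the
value $\epsi$ remains true when arguments are enlarged, deleted or permuted,
which gives (HC2), (HC3) and (HC4). Property (HC7) holds because
$\bigvee_{j \in J} \beta_j \not\le \delta$ if and only if
$\beta_j \not\le \delta$ for some $j \in J$. In (HC8), the inner value is at
most $\epsi \le \delta$, so the left hand side is $0$. Hence the sequence is
admissible. Since $\delta < 1$ and $\epsi > 0$, we have
$h^{(t)}_n(1,\ldots,1) \ne 0$ exactly for $n \le t$. Different values of $t$
therefore give different sequences. \qed

\medskip
We close with two remarks. First, the product decomposition used in
\cite{AM13} can fail without modularity. The pentagon splits, but not
strongly: in a strong splitting pair, $\delta$ lies above every atom, and the
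two atoms of the pentagon have join $1$. Having five elements, the pentagon
has no two element direct factor.

Second, \cite[Theorem~2.2]{AM13} also states that the admissible sequences,
ordered pointwise, are well partially ordered, that is, they contain neither
an infinite descending chain nor an infinite antichain. This is not needed
for counting them, but it can be read off from the map $g$. By
\cite[Proposition~1.7]{AP}, the antitone maps from $\N_0$ into a well
partially ordered set are well partially ordered pointwise. Applying this $r$
times gives the same for the antitone maps $\N_0^r \to \ob{L}$, and
$(f_n)_{n \in \N} \mapsto g$ is an order embedding.

\end{document}
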